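\documentclass[prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,times}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Nonperturbative Revival Laws in the Deep Strong Coupling Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the collapses and revivals of one and two qubits coupled to a mode of unit frequency, in the limit of large coupling $g$ and to all orders in the qubit frequency $\omega_0=O(g^{3/4})$. The qubit term creates a {\it Bragg mirror} inside the parity chain, and we sum all reflections from it in closed form. For one qubit, each revival amplitude is a Gaussian average of Legendre polynomials and phases. Among all $\omega_0\ll g$, the revivals are complete exactly when $\omega_0\ll g^{3/4}$. Two qubits behave differently. They show {\it half-period revivals}, and they have a second threshold, $\omega_0\sim g^{1/2}$, at which a Bell state ceases to return completely. Beyond it, complete revivals reappear with an {\it arcsine} profile.
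\end{abstract}

\maketitle

A qubit and an oscillator are in the deep strong coupling (DSC) regime when their coupling $g$ is at least comparable to the oscillator frequency $\omega$. Casanova {\it et al.}~\cite{casanova} described this regime through photon number wavepackets that travel along parity chains and periodically restore the initial state. Such dynamics has since been simulated with waveguides~\cite{crespi}, superconducting circuits~\cite{langford}, trapped ions~\cite{lv}, and cold atoms~\cite{hunanyan}. The revival formula of Ref.~\cite{casanova} is exact for qubit frequency $\omega_0=0$. The partial revivals at $\omega_0\neq0$ were treated there by perturbation theory in $\omega_0/\omega$ and by a heuristic ansatz. Later, the exact spectrum~\cite{braak} allowed them to be evaluated numerically~\cite{wolf}, and the adiabatic approximation~\cite{irish} was refined~\cite{gaa}. Rigorous spectral results cover high levels at fixed $g$~\cite{boutet} and level counting~\cite{batchelor}, but do not give the revival heights, and recent closed formulas still assume $\omega_0=0$~\cite{lizuain}. Two qubits have been studied for $\omega_0\ll\omega$~\cite{agarwal}, and by perturbation theory and numerics~\cite{chilingaryan}. In this letter, we prove closed formulas for the height and shape of each revival as $g/\omega\to\infty$, for both one and two qubits. They allow $\omega_0/\omega$ to diverge and cover the whole passage from complete to vanishing revivals.

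We set $\hbar=\omega=1$ and consider the Rabi Hamiltonian $\omega_0\sigma_z/2+a^\dagger a+g\sigma_x(a+a^\dagger)$. On the chain of parity $p=\pm1$, with $b=\sigma_xa$ and sites $|n\rangle$, it becomes~\cite{casanova}
\begin{equation}
H=b^\dagger b+Gx-\Delta(-1)^{b^\dagger b},\qquad x=b+b^\dagger,
\label{H}
\end{equation}
where $G=g$ and $\Delta=p\,\omega_0/2$. For $p=1$, the site $|0\rangle$ is the bare ground state $|{\rm g},0\rangle$. We define
\begin{equation}
\Lambda=\frac{\pi\Delta^2}{2G^{3/2}},\quad
\theta(u)=\frac{\Lambda}{\sqrt{|u|}},\quad
\mathcal N(u)=\frac{e^{-u^2/2}}{\sqrt{2\pi}} .
\end{equation}

Our first result is the following revival law. {\it Fix two states $\chi,\chi'$ of the chain, and let $j$ be an integer nearest to $t/\pi$. As $G\to\infty$, uniformly for bounded $\Lambda$ and bounded $t\ge0$,}
\begin{equation}
\langle\chi'|e^{-iHt}|\chi\rangle
=\langle\chi'|a_j(x)\,e^{-iG(t-\pi j)x}|\chi\rangle+o(1).
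\label{law}
\end{equation}
{\it Here $a_0=1$, $a_j=0$ for odd $j$, and for $k\ge1$}
\begin{equation}
\frac{a_{2k}(u)}{e^{2\pi ikG^2}}=
\begin{cases}
e^{ik\theta},&u<0,\\
\frac12(P_k+P_{k-1})(2e^{-\theta}-1),&u>0,
\end{cases}
\label{legendre}
\end{equation}
{\it with the Legendre polynomials $P_k$ evaluated at $2e^{-\theta}-1$.}

In the state $|0\rangle$, the quadrature $x$ has density $\mathcal N$. The probability of its $k$th revival therefore approaches
\begin{equation}
\mathcal P_k=\Big|\int_0^\infty\!\mathcal N
\Big[e^{ik\theta}+\frac{P_k+P_{k-1}}{2}(2e^{-\theta}-1)\Big]du\Big|^2,
\label{Pk}
\end{equation}
which depends on the parameters only through $\Lambda=\pi\omega_0^2/(8g^{3/2})$. For the first revival the bracket is simply $e^{i\theta}+e^{-\theta}$. Since $|P_k|\le1$ and $e^{ik\theta}$ is not constant, $\mathcal P_k<1$ for every $\Lambda>0$. At small $\Lambda$, dominated convergence gives
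\[
1-\mathcal P_k\sim\frac{2^{1/4}\Gamma(1/4)}{\sqrt{2\pi}}\,k^2\Lambda .
\]
At large $\Lambda$, $\mathcal P_k\to0$ by $P_k(-1)=(-1)^k$ and the Riemann-Lebesgue lemma. We will also show that the revival probability is at most $1/4+o(1)$ if $\Lambda\to\infty$ at any rate compatible with $\omega_0=o(g)$. Hence, {\it for $\omega_0=o(g)$, a given revival becomes complete if and only if $\omega_0=o(g^{3/4})$.}

These formulas have a simple reading. The round trip of the wavepacket is a Bloch oscillation~\cite{longhi}. A component of energy $E=Gu$ has wave number $\pi/2$ at the site $n=E$, where the staggered term in Eq.~(\ref{H}) acts as a Bragg mirror of transmittance $e^{-\theta}$. Components with $u<0$ never meet the mirror and only acquire a phase. Those with $u>0$ are repeatedly reflected between the mirror and the two ends of the orbit. Related mechanisms are known from Bloch-Zener oscillations~\cite{breid,shen} and from curve-crossing treatments of the Rabi model~\cite{larson}, and Legendre polynomials also govern returns in quantum walks~\cite{konno}.

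We prove Eq.~(\ref{law}) through the resolvent
\[
\psi_n=\langle n|(H-z)^{-1}|0\rangle,\qquad z=E+i,\quad E=Gu .
\]
Throughout, $\Delta=o(G)$ and $u$ is bounded. A superscript $0$ refers to $\Delta=0$, and $C,c$ are positive constants. We use an auxiliary large even integer $K$. In the derivation, $o(1)$ denotes an error that vanishes uniformly when first $G\to\infty$ and then $K\to\infty$.

Let $h_n^2=\sqrt2\,\Gamma(\frac n2+1)/\Gamma(\frac{n+1}2)$, so that $h_nh_{n-1}=\sqrt n$ and $h_n^2=\sqrt n\,[1+O(1/n)]$. With $\varphi_n=h_n\psi_n$ and $\varphi_{-1}=-1/(Gh_0)$, the resolvent equation reads
\begin{equation}
\varphi_{n+1}+\varphi_{n-1}+q_n\varphi_n=0,\qquad
q_n=\frac{d_{\rm e,o}(n)}{Gh_n^2}.
\label{rec}
\end{equation}
Here $d_{\rm e}=n-z-\Delta$ applies at even sites and $d_{\rm o}=n-z+\Delta$ at odd ones, so that
\begin{equation}
d_{\rm e}d_{\rm o}=(n-z)^2-\Delta^2 .
\label{product}
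\end{equation}
For even $n$, define $\mathbf c_n=(\alpha_n,\beta_n)^T$ by $\varphi_m=i^m\alpha_n+(-i)^m\beta_n$ for $m=n-1,n$, and set
\begin{equation}
R_n=\frac{\alpha_n}{\beta_n},\qquad
Z_n=\frac{\varphi_{n-1}}{\varphi_n}=i\,\frac{1-R_n}{1+R_n}.
\end{equation}
The flux $F_n=\im(\varphi_{n-1}\bar\varphi_n)$ obeys $F_n-F_{n+1}=-|\varphi_n|^2\im q_n$ and decreases to zero. Thus $\im Z_n>0$ and $|R_n|<1$, and $F_n=|\beta_n|^2-|\alpha_n|^2$ at even $n$. We abbreviate
\[
v=e^{i\pi z},\quad w_0=e^{2\pi iG^2}v^2,\quad
U(\Theta)={\rm diag}(e^{i\Theta},e^{-i\Theta}).
\]

(i) We begin with the sites $n\le K$, where $q_n\to-u/h_n^2$. Integration by parts shows that the limiting recurrence is solved by $f_{-1}=-1/h_0$ and
\[
f_n=\frac{i(-i)^nh_n}{\sqrt{n!}}\int_0^\infty s^ne^{ius-s^2/2}ds ,
\]
and hence also by $\bar f_n$. Laplace's method at $s=\sqrt n$ gives
\[
f_n\sim i(\pi/2)^{1/4}e^{-u^2/4}(-i)^ne^{iu\sqrt n}.
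\]
Define $w$ by $G\varphi_0=(f_0-w\bar f_0)/(1-w)$. Since $\im f_0=\pi h_0\mathcal N$, we have exactly
\begin{equation}
\frac G\pi\im\psi_0=\mathcal N(u)\re\frac{1+w}{1-w},\qquad |w|<1 .
\label{density}
\end{equation}
The sequence $G(1-w)\varphi_n$ has the same two initial values as $f_n-w\bar f_n$. Therefore
\begin{equation}
R_K=e^{-2iu\sqrt K}\,w+o(1).
\label{entrance}
\end{equation}
For $\Delta=0$, the return amplitude is $\exp[G^2(e^{-it}-1+it)]$~\cite{casanova}. It consists of asymptotically Gaussian peaks of width $1/G$ at $t=2\pi k$. Its Laplace transform gives $G\psi_0^0=f_0/h_0+2\pi i\mathcal N\sum_{k\ge1}w_0^k+o(1)$, that is,
\begin{equation}
w^0=w_0+o(1).
\label{free}
\end{equation}

(ii) Next we propagate away from the mirror. Let $L$ be an even integer nearest to $G\max(|\Delta|,G^{3/4})$, so that $G,\Delta^2\ll L\ll G^2$. Take an interval $I\subset[K,L]$ on which $|\Delta|/|n-E|=o(1)$, or any interval in $[K,L]$ if $\Delta=0$. Substitute
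\begin{equation}
\varphi_n=e^{(-1)^n\gamma_n}\tilde\varphi_n,\qquad
\gamma_n=\tfrac14\ln\frac{d_{\rm o}(n)}{d_{\rm e}(n)},
\label{gauge}
\end{equation}
and multiply Eq.~(\ref{rec}) by $e^{(-1)^n\gamma_n}$. On both sublattices, $q_n$ is replaced by
\[
2\sin\vartheta_n=q_n^0\sqrt{1-\Delta^2/(n-z)^2}.
\]
Here $\gamma_n=o(1)$. The hopping coefficients change by $O(|\gamma_{n+1}-\gamma_n|)=O(|\Delta|/|n-z|^2)$, whose sum over $I$ is $o(1)$.

Without this change, the one-step matrix has eigenvalues $\pm ie^{\pm i\vartheta_n}$. The maximum and the total variation of $\vartheta_n$ are $O(K^{-1/2}+\sqrt L/G)$, so the eigenvectors have total variation $o(1)$. Also $\sum_I|\partial_z\vartheta_n|=O(\sqrt L/G)$, so we may evaluate $\vartheta_n$ at $z=E$, where it is real. We are left with a product of diagonal unitary matrices, perturbed by terms whose norms sum to $o(1)$. The transfer matrix of $\mathbf c_n$ across $I$ is thus
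\begin{equation}
U(\Theta_I)+o(1),\qquad \Theta_I=\sum_{n\in I}\vartheta_n\big|_{z=E}.
\label{wkb}
\end{equation}
Expanding the square root, we also find
\begin{equation}
\vartheta_n-\vartheta_n^0=-\frac{\Delta^2(1+\epsilon_n)}{4G\sqrt n\,(n-E)},
\label{shift}
\end{equation}
with $\epsilon_n=O(\Delta^2/|n-E|^2+|q_n^0|^2+1/n)$.

(iii) The sites $n\ge L$ contain the outer turning point. We handle them by comparison with the free chain. After rescaling $\psi_n$ as in Eq.~(\ref{gauge}), the equations on these sites are those of the truncated free Hamiltonian plus a tridiagonal matrix $W$, with
\[
\|W\|=O(\Delta^2/L+G|\Delta|L^{-3/2})=o(1).
\]
The resolvent $\mathcal R$ of the truncated free chain has norm at most one, and
\[
\|\mathcal R|L\rangle\|^2=\|\mathcal R^\dagger|L\rangle\|^2=\im\langle L|\mathcal R|L\rangle .
\]
Adding $W$ changes it by $-\mathcal RW(1+\mathcal RW)^{-1}\mathcal R$. The diagonal element at $L$ is therefore multiplied by $1+O(\|W\|)$. That element equals $-\psi_L/(G\sqrt L\,\psi_{L-1})$ up to a factor $1+o(1)$. Hence $Z_L=[1+o(1)]Z_L^0$, and with Eqs.~(\ref{entrance}), (\ref{free}) and (\ref{wkb}),
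\begin{equation}
R_L=R_L^0+o(1),\qquad |R_L|=e^{-2\pi}+o(1).
\label{tail}
\end{equation}

(iv) We now join these pieces, for bounded $\Lambda$ and $u$ bounded away from zero. For $u<0$, step (ii) applies to $I=[K,L]$ and gives
\begin{equation}
w=e^{i\tilde\theta}w_0+o(1),\qquad \tilde\theta=-2(\Theta_I-\Theta_I^0).
\label{negative}
\end{equation}
Since $\int_0^\infty dn/[\sqrt n(n+|E|)]=\pi/\sqrt{|E|}$, Eq.~(\ref{shift}) yields $\tilde\theta=\theta+o(1)$.

For $u>0$, introduce the mirror width $\ell=(2G\sqrt E)^{1/2}$ and the variables
\[
y=(n-E)/\ell,\qquad \mu=\Delta/\ell,\qquad \pi\mu^2=\theta .
\]
Let $n_\pm$ be even integers nearest to $E\pm K\ell$. Step (ii) applies to $I_-=[K,n_-]$ and $I_+=[n_+,L]$. The terms $\epsilon_n$ in Eq.~(\ref{shift}) contribute $O(K^{-2}+\Delta^2/G^2)$ to the phases, and the cubic term of the arcsine contributes $O(K^{-1/2})$ to $\Theta^0_{I_-}$. Replacing the remaining sums by integrals gives
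\begin{align}
\Theta_{I_\pm}-\Theta^0_{I_\pm}&=\mp\xi+o(1),\qquad
\xi=\frac{\mu^2}{2}\ln\frac{4E}{K\ell},\nonumber\\
\Theta^0_{I_-}&=-\tfrac23\sqrt G\,u^{3/2}+\tfrac12K^2+u\sqrt K+o(1).
\label{phases}
\end{align}

Between $n_-$ and $n_+$, write $\varphi_{2m}=(-1)^mX_m$ and $\varphi_{2m+1}=(-1)^mY_m$. Equation~(\ref{rec}) becomes
\begin{equation}
X_{m+1}-X_m=q_{2m+1}Y_m,\quad Y_m-Y_{m-1}=-q_{2m}X_m .
\label{leap}
\end{equation}
At fixed $K$ we have $q_n=2(y\mp\mu)/\ell+O(1/G)$. This is an Euler scheme of step $2/\ell$ for $X'=(y+\mu)Y$, $Y'=-(y-\mu)X$, and it converges on $[-K,K]$. The amplitudes $\alpha,\beta=(X\mp iY)/2$ then obey
\[
\alpha'=iy\alpha-i\mu\beta,\qquad \beta'=-iy\beta+i\mu\alpha .
\]
As in Zener's problem~\cite{zener}, one solution is given by parabolic cylinder functions:
\[
\alpha=D_\nu(\lambda y),\qquad \beta=\tfrac12\lambda\mu D_{\nu-1}(\lambda y),
\]
with $\nu=-i\mu^2/2$ and $\lambda=\sqrt2e^{3\pi i/4}$. A second solution is $(\bar\beta,\bar\alpha)$. On the rays $\arg s=-\pi/4$ and $3\pi/4$, one has $D_\nu(s)\sim s^\nu e^{-s^2/4}$. The function $D_{\nu-1}(s)$ tends to zero on the first ray and to a multiple of $s^{-\nu}e^{s^2/4}$ on the second~\cite{dlmf}. The transfer matrix across the mirror is therefore
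\begin{equation}
U(\tau)MU(-\tau)+o(1),\qquad \tau=\tfrac12(K^2-\mu^2\ln K).
\label{mirror}
\end{equation}
The matrix $M$ is continuous in $\mu$, has unit determinant, conserves $|\beta|^2-|\alpha|^2$, and satisfies
\begin{equation}
M_{11}=M_{22}=e^{i\pi\nu}=e^{\theta/2}.
\label{M1}
\end{equation}
For $\Delta=0$ it is the identity.

Put $\Xi=\Theta^0_{I_-}+\xi-u\sqrt K$. Up to errors $o(1)$, steps (i) and (ii) give $\mathbf c_{n_-}\propto U(\Xi)(w,1)^T$. Steps (ii) and (iii) give $\mathbf c_{n_+}\propto U(\xi)\mathbf c^0_{n_+}\propto U(\Xi)(w_0,1)^T$. Connecting them with Eq.~(\ref{mirror}), we obtain
\begin{equation}
w=w_*+o(1),\qquad w_*=\frac{M_{22}w_0-M_{12}\zeta}{M_{11}-M_{21}w_0/\zeta},
\label{positive}
\end{equation}
where $\zeta=e^{-2i\Phi}$ and $\Phi=\Xi-\tau+o(1)$. The cutoff $K$ cancels, and we may take
\begin{equation}
\Phi=-\tfrac23\sqrt G\,u^{3/2}+\tfrac12\mu^2\ln(4E/\ell).
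\label{Phi}
\end{equation}
Because $M$ does not increase the flux, $|w_*|<1$ whenever $|v|<1$ and $|\zeta|=1$. By compactness, $|w_*|$ stays away from one at $|v|=e^{-\pi}$, so Eq.~(\ref{positive}) may be inserted in Eq.~(\ref{density}).

(v) It remains to return to the time domain. Let $f$ be smooth, with compact support away from zero. The function $\im\psi_0/\pi$ is the spectral measure of $|0\rangle$ convolved with a Lorentzian of unit width. Since $f(E/G)$ varies slowly on that scale, Eq.~(\ref{density}) gives
\begin{multline}
e^{-t}\langle0|f(H/G)e^{-iHt}|0\rangle\\
=\int f\mathcal Ne^{-iGut}\re\frac{1+w}{1-w}\,du+o(1).
\label{time}
\end{multline}
For $u>0$, replace $w$ by $w_*$ and expand in a Fourier series in the angles of $v$ and $\zeta$. The series converges uniformly, and its coefficients are equicontinuous in $u$. Each term containing $\zeta^l$ with $l\ne0$ has a phase whose second derivative in $u$ is at least $c\sqrt G$ in modulus. Van der Corput's lemma states that $|\int e^{iS}du|\le C(\min|S''|)^{-1/2}$ on any interval~\cite{stein}. After approximating the coefficients by step functions, it shows that these terms vanish uniformly in $t$. Only the average over $\zeta$ survives.

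To compute this average, define
\begin{align*}
\mathcal T&=M_{11}+M_{22}w_0,\\
J&=M_{11}-M_{22}w_0+M_{12}\zeta-M_{21}w_0/\zeta .
\end{align*}
Then $(1+w_*)/(1-w_*)=(\mathcal T-\zeta\partial_\zeta J)/J$. For small $v$ the constant term of $J$ dominates, so $J$ has winding number zero and the logarithmic derivative averages to zero. The residue theorem and $\det M=1$ give $(\mathcal T^2-4w_0)^{-1/2}$ for the average of $1/J$. The result extends analytically to $|v|<1$. Including Eq.~(\ref{negative}), the averaged function is
\begin{equation}
1+2\sum_{j\ge1}a_jv^j=
\begin{cases}
\dfrac{1+e^{i\theta}w_0}{1-e^{i\theta}w_0},&u<0,\\[2ex]
\big(1-4w_0/\mathcal T^2\big)^{-1/2},&u>0 .
\end{cases}
\label{gen}
\end{equation}
Its real part is positive in the unit disk, so $|a_j|\le1$. By Eq.~(\ref{M1}), the second line equals
\[
(1+w_0)\big[1-2(2e^{-\theta}-1)w_0+w_0^2\big]^{-1/2},
\]
and the generating function of the Legendre polynomials gives Eq.~(\ref{legendre}).

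The term $v^j$ contributes $e^{-\pi j}\int f\mathcal Na_je^{-iG(t-\pi j)u}du$ to Eq.~(\ref{time}). By the Riemann-Lebesgue lemma this vanishes unless $t-\pi j\to0$, and the conjugate terms always vanish. Consequently,
\[
\langle0|f(H/G)e^{-iHt}|0\rangle=\int f\mathcal Na_je^{-iG(t-\pi j)u}du+o(1).
\]
Finally, $H/G\to x$ on finite combinations of sites, which form a core for $x$. This implies $f(H/G)|0\rangle\to f(x)|0\rangle$~\cite{reed}. Such vectors are dense, and both operators in Eq.~(\ref{law}) have norm at most one. This proves the revival law.

Suppose instead that $\Lambda\to\infty$ with $\Delta=o(G)$. Equation~(\ref{negative}) still holds. Equation~(\ref{shift}) gives $\tilde\theta=\theta\,[1+o(1)]$, also on a complex neighborhood of any compact set of negative $u$. Cauchy's estimate then implies $|\tilde\theta''|\ge c\Lambda$. In Eq.~(\ref{time}), van der Corput's lemma removes all nonzero powers of $w$ and $\bar w$, and the constant term vanishes at fixed $t>0$. The negative energies, whose weight tends to $1/2$, thus contribute nothing. This proves the bound $1/4+o(1)$ stated above.

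{\em Two qubits}$.-$ We now consider
\[
H=a^\dagger a+g(\sigma_x^{(1)}+\sigma_x^{(2)})(a+a^\dagger)
+\frac{\omega_0}2(\sigma_z^{(1)}+\sigma_z^{(2)}).
\]
Let $|n\rangle$ be the $n$-photon state with the qubits in $(|{\rm gg}\rangle+|{\rm ee}\rangle)/\sqrt2$ for even $n$, and in $(|{\rm ge}\rangle+|{\rm eg}\rangle)/\sqrt2$ for odd $n$. For even $n$, let $|n'\rangle$ have the qubits in $(|{\rm gg}\rangle-|{\rm ee}\rangle)/\sqrt2$, which the coupling annihilates. These states span the invariant sector containing $|{\rm gg},0\rangle=(|0\rangle+|0'\rangle)/\sqrt2$.

The sector has the shape of a comb. The sites $|n\rangle$ form a chain $b^\dagger b+Gx$, and each even site is attached with amplitude $-\Delta$ to a side site $|n'\rangle$ of energy $n$. Here
\[
G=2g,\qquad \Delta=\omega_0 .
\]

Our second result is that {\it the law (\ref{law}) holds for states on the chain of the comb, with $a_j$ given by Eq.~(\ref{gen}) and}
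\begin{equation}
\mathcal T=1+w_0+(e^{\theta/2}-1)(1-w_0)\frac{1+v}{1-v}.
\label{T2}
\end{equation}
Odd powers of $v$ now occur. For $u>0$, the first coefficients are $a_1=0$ and
\begin{equation}
a_2=e^{2\pi iG^2}e^{-\theta},\qquad a_3=-4(1-e^{-\theta/2})\,a_2 .
\end{equation}
The coefficient $a_3$ has constant phase for $u>0$ and vanishes for $u<0$. For every $\Lambda>0$, the state $|0\rangle$ therefore has a sharp partial revival at $t=3\pi$, although it has none at $t=\pi$. Physically, the mirror can store the excitation in the side sites for half a period. This revival is absent for one qubit and for $\omega_0=0$.

To prove Eq.~(\ref{T2}), we eliminate the side sites. This gives Eq.~(\ref{rec}) with
\[
d_{\rm e}=n-z-\Delta^2/(n-z),\qquad d_{\rm o}=n-z .
\]
Equation~(\ref{product}), the sign of $\im q_n$, and the bounds on $\gamma_n$ remain valid. Steps (ii) and (iii) thus hold unchanged, and so does step (i) for $u$ away from zero. Only the matrix $M$ has to be recomputed.

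Inside the mirror, $q_n=2y/\ell+O(1/G)$, with an extra term $-2\mu^2/(n-z)$ at even sites. We remove it by setting $\tilde Y_m=Y_m-S_mX_m$, where
\[
S_m=\mu^2\ln K+\sum_{n_-\le2l\le2m}\frac{2\mu^2}{2l-z}.
\]
At fixed $K$, $S_m=O(1+|\ln(|y|+1/\ell)|)$. By the partial fraction expansion of the cotangent, $S_m$ approaches
\[
S(y)=\mu^2\ln|y|-\theta\cot(\pi z/2)\,\mathbf 1_{y>0}
\]
away from $y=0$. Equation~(\ref{leap}) becomes an Euler scheme for
\[
X'=y(\tilde Y+SX),\qquad \tilde Y'=-yX-SX' .
\]
Its coefficients $y$, $yS$ and $yS^2$ are continuous, so it converges across $y=0$. In the limit, $X$ is continuous and
\begin{equation}
\lim_{y\downarrow0}[Y(y)-Y(-y)]=-\theta\cot(\pi z/2)\,X(0).
\label{jump}
\end{equation}

On either side, the variable $\rho=y^2/2$ gives $Y=\partial_\rho X$ and
\[
\partial_\rho^2X+\Big(1-\frac{\mu^2}{2\rho}\Big)X=0 .
\]
This is the $s$-wave Coulomb equation. Its regular and irregular solutions $\mathsf F,\mathsf G$ satisfy~\cite{dlmf}
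\[
\mathsf F(0)=0,\qquad
\mathsf F'(0)=\frac1{\mathsf G(0)}=\Big(\frac{\theta/2}{e^{\theta/2}-1}\Big)^{1/2}.
\]
At $|y|=K\to\infty$, they behave as $\mathsf G+i\mathsf F\sim e^{i(\tau+\delta)}$, with $\delta=\arg\Gamma(1+i\mu^2/4)$.

Write $X=A_\pm\mathsf F+B\mathsf G$ for $\pm y>0$. Equation~(\ref{jump}) gives
\[
A_+-A_-=-2(e^{\theta/2}-1)\cot(\pi z/2)\,B .
\]
At $|y|=K$, the amplitudes $\alpha$ and $\beta$ approach $\frac12(B-iA_\pm)e^{i(\tau+\delta)}$ and $\frac12(B+iA_\pm)e^{-i(\tau+\delta)}$. Hence Eq.~(\ref{mirror}) holds with
\[
M=U(\delta)\begin{pmatrix}1+s&s\\-s&1-s\end{pmatrix}U(-\delta),
\]
where $s=(e^{\theta/2}-1)(1+v)/(1-v)$. The middle matrix has unit determinant and lowers the flux by $2|\alpha+\beta|^2\re s\ge0$. It is analytic for $|v|<1$, and $|M_{11}|>|M_{12}|$ at $v=0$. Steps (iv) and (v) therefore apply, and $M_{11}+M_{22}w_0$ is Eq.~(\ref{T2}).

{\em A second threshold}$.-$ The other half of $|{\rm gg},0\rangle$ is the Bell state $|0'\rangle$, which is stationary at $\omega_0=0$. It responds to much smaller qubit frequencies. Define
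\[
\kappa=\frac{\pi\Delta^2}{2\sqrt2\,G},\qquad
\sigma(z)=\frac{\Gamma(-z/2)}{\Gamma(1/2-z/2)} .
\]
Our third result is that {\it for $G\to\infty$ and any $\Delta=o(G)$, uniformly for bounded $t$,}
\begin{equation}
\langle0'|e^{-iHt}|0'\rangle=\int e^{-iEt}d\Omega(E)+o(1),
\label{side}
\end{equation}
{\it where $\Omega$ is the probability measure determined by}
\begin{align}
\int\frac{d\Omega(E)}{E-z}&=-\frac1z-\frac{2\kappa}{\sqrt\pi\,z^2\,\mathcal D(z)},\label{stieltjes}\\
\mathcal D(z)&=\tan\pi(z+G^2)+\kappa\,\sigma(z).\nonumber
\end{align}
The quotient $\sigma$ is familiar from the oscillator with a contact interaction~\cite{busch}. Here the contact strength depends on energy through the tangent.

There are three regimes. For $\omega_0\ll g^{1/2}$, $\Omega$ concentrates at zero and the state is frozen. For fixed $\kappa>0$, the negative zeros of $\mathcal D$ are atoms of $\Omega$. Since $\sigma(E)\sim\sqrt{2/|E|}$ as $E\to-\infty$, they approach the ladder $\mathbb Z-G^2$ without lying on it. They cannot belong to an arithmetic progression, so the limiting amplitude has modulus below one at every $t>0$.

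For $\kappa\to\infty$, the poles of Eq.~(\ref{stieltjes}) lie at $z=2m+1$, with weights $2\Gamma(m+\frac12)/[\pi^{3/2}m!\,(2m+1)]$. Summing them gives
\begin{equation}
\langle0'|e^{-iHt}|0'\rangle\to\frac2\pi\arcsin(e^{-it}),
\quad g^{1/2}\ll\omega_0\ll g .
\label{arcsine}
\end{equation}
Complete revivals thus reappear at every multiple of $\pi$. The amplitude is that of the vacuum in an oscillator divided by a hard wall at the origin.

On the side sites $H/G\to0$, so $f(H/G)|0'\rangle\to0$ for the functions $f$ of step (v). It follows that $\langle0'|e^{-iHt}|0\rangle\to0$. For all $\omega_0=O(g^{3/4})$, the return amplitude of $|{\rm gg},0\rangle$ is therefore the mean of Eq.~(\ref{side}) and Eq.~(\ref{law}) with $\chi=\chi'=|0\rangle$.

To prove Eq.~(\ref{side}), we hold $z=E+i$ fixed. Eliminating the side sites gives exactly
\[
\langle0'|(H-z)^{-1}|0'\rangle=-\frac1z+\frac{\Delta^2\psi_0}{z^2}
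=-\frac1z-\frac{2\kappa}{\sqrt\pi\,z^2Z_0}.
\]
With $\bar\kappa=\max(1,\kappa)$, it suffices to show that
\begin{equation}
Z_0=\mathcal D(z)+o(\bar\kappa).
\label{goal}
\end{equation}
Indeed, pass to a subsequence along which $\kappa$ converges in $[0,\infty]$ and $G^2$ converges modulo one. Since $\im\mathcal D\ge c\bar\kappa$, the resolvents converge on the line $\im z=1$. Their limit behaves as $-1/z$ for $z\to i\infty$, so it is the transform of a probability measure. The spectral measures then converge weakly, and their Fourier transforms converge uniformly for bounded $t$.

Let $n_1$ be an even integer nearest to $(G/\bar\kappa)^{7/12}$, which tends to infinity. Consider Eq.~(\ref{leap}) below $n_1$, in the variables $(X,Y/\bar\kappa)$. The side sites produce commuting shears whose sizes have a bounded sum. All other terms have total size $O(\bar\kappa n_1^{3/2}/G)=o(1)$. Euler's beta integral gives
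\[
\frac{\Delta^2}{G}\sum_{m\ge0}\frac{1}{h_{2m}^2(2m-z)}
=\frac\kappa\pi\sum_{m\ge0}\frac{\Gamma(m+\frac12)}{m!\,(m-\frac z2)}=\kappa\sigma(z).
\]
Hence, provided $Z_{n_1}=O(\bar\kappa)$,
\begin{equation}
Z_0=Z_{n_1}+\kappa\sigma(z)+o(\bar\kappa).
\label{shear}
\end{equation}

If $\kappa$ is bounded, then $n_1\gg\Delta$, and steps (ii) and (iii) apply beyond $n_1$. The phase shift (\ref{shift}) sums to $O(\kappa/\sqrt{n_1})$. Thus $Z_{n_1}=Z^0_{n_1}+o(1)=Z_0^0+o(1)$. Equation~(\ref{free}) at $u\to0$ gives $Z_0^0=\tan\pi(z+G^2)+o(1)$, and Eq.~(\ref{goal}) follows.

If $\kappa\to\infty$, we must show that $Z_{n_1}=o(\kappa)$. As a function of $z$, $Z_{n_1}$ maps the upper half plane analytically into itself. By the Schwarz-Pick lemma it is enough to take $z=i$. Using Eqs.~(\ref{wkb}) and (\ref{tail}), fix $K$ so that $|R_n|\le1/2$ on $[K\Delta,L]$ for large $G$. Constants may now depend on $K$. If $n_1\ge K\Delta$, then $|Z_{n_1}|\le3$ and we are done.

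Otherwise, let $n_2$ be the first even integer above $K\Delta$, and work on $[n_1,n_2]$. Put $F=F_{n_1}$ and
\[
r_n=\frac{n}{Gh_n^2},\quad s_n=1-\frac{\Delta^2}{n^2+1},\quad
Q_n=\re(\varphi_{n-1}\bar\varphi_n).
\]
Then $\re q_n$ equals $r_ns_n$ at even sites and $r_n$ at odd ones. Multiplying Eq.~(\ref{rec}) by $\bar\varphi_{n+1}-\bar\varphi_{n-1}$ and using $0<F_n\le F$, we get
\[
|\varphi_{n+1}|^2-|\varphi_{n-1}|^2+(Q_{n+1}-Q_n)\re q_n=O(F|\im q_n|).
\]
For even $n$, define
\[
\mathcal E_n=|\varphi_{n-1}|^2+s_n(|\varphi_n|^2+r_nQ_n).
\]
Applying the previous identity at $n$ and $n+1$ yields
\begin{align*}
\mathcal E_n-\mathcal E_{n+2}={}&-(s_{n+2}-s_n)|\varphi_{n+2}|^2\\
&+(s_nr_{n+1}-s_{n+2}r_{n+2})Q_{n+2}\\
&+s_n(r_n-r_{n+1})Q_{n+1}+O(\kappa Fn^{-5/2}).
\end{align*}
Here $s_{n+2}-s_n\ge c\Delta^2/n^3$ and $|s_n|\le C\Delta^2/n^2$, and both coefficients of $Q$ are $O(r_n\Delta^2/n^3)$. Also $|\varphi_n|\le|\varphi_{n+2}|+Cr_n|\varphi_{n+1}|$. The first three terms are therefore at most
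\[
\Delta^2n^{-3}\big(-c|\varphi_{n+2}|^2+Cr_n^2|\varphi_{n+1}|^2\big).
\]
Since $r_n^2|s_n|=O(\Delta^2/G^2)=o(1)$, the definition of $\mathcal E_{n+2}$ implies
\[
r_n^2|\varphi_{n+1}|^2\le2r_n^2\mathcal E_{n+2}+o(1)|\varphi_{n+2}|^2 .
\]
The positive parts $\mathcal E_n^+=\max(\mathcal E_n,0)$ thus satisfy
\[
\mathcal E_n^+\le(1+Cn^{-2})\,\mathcal E_{n+2}^++C\kappa Fn^{-5/2}.
\]
At the upper end, $|R_{n_2}|\le1/2$ gives $\mathcal E_{n_2}\le CF_{n_2}\le CF$. Iterating downward, we find $\mathcal E_{n_1}\le C(1+\kappa n_1^{-3/2})F$. Divide by $|\varphi_{n_1}|^2$ and use $F\le|Z_{n_1}||\varphi_{n_1}|^2$. The resulting quadratic inequality gives
\[
|Z_{n_1}|\le C\big(1+\kappa n_1^{-3/2}+\Delta/n_1\big)=o(\kappa),
\]
because $\Delta/n_1=O[\kappa(\kappa/G)^{1/12}]$. Together with Eq.~(\ref{shear}), this proves Eq.~(\ref{goal}).

{\em Conclusions}$.-$ We have replaced the perturbative description of partial DSC revivals by closed limit laws that contain all orders in the qubit frequency. One qubit is governed by the single parameter $\omega_0^2/(g^{3/2}\omega^{1/2})$. Two qubits add half-period revivals and a second parameter, $\omega_0^2/(g\omega)$, across which complete revivals of a Bell state are lost and then recovered. The laws hold as $g/\omega\to\infty$ over any fixed number of periods. We have not estimated the rate of convergence, so their accuracy at moderate couplings remains to be determined.

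\end{document}
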